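\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gfd}{gfd}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}

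\begin{document}
\title{On the $F$-singularities of collapsings of homogeneous bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\cdot X$ be the image of a Kempf collapsing, and let $\ol{BwX}$ be the image of its restriction to a Schubert variety. For linear $X$, L\H{o}rincz proved that $G\cdot X$ is strongly $F$-regular and $\ol{BwX}$ is $F$-rational, provided that $\kk[G\cdot X]$ has a good filtration. We show that every $\ol{BwX}$ is then strongly $F$-regular, and that the good filtration is necessary in characteristic $p\geq 2h-2$, where $h$ is the Coxeter number. For arbitrary $X$ and $p\geq 2h-2$, we characterize the $F$-pure and the strongly $F$-regular saturations in terms of canonical splittings of $X$. In characteristic zero, $\ol{BwX}$ is of strongly $F$-regular type if and only if $X$ is. The analogous statement fails in every positive characteristic: a good saturation of a generic determinantal variety need not be Cohen--Macaulay.
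\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic $p\geq 0$ and a connected reductive group $G$ with Weyl group $\mc W$. Choose a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$, and let $L\supset T$ be the Levi factor of $P$. For dominant weights $\la_1,\dots,\la_r$, form the sums of Weyl modules
\begin{equation}\label{eq:setup}
V=\bigoplus_{i=1}^r\Delta_L(\la_i)\ \subset\ W=\bigoplus_{i=1}^r\Delta_G(\la_i).
\end{equation}
The unipotent radical of $P$ fixes $V$ pointwise. Throughout, $X\subset V$ is a closed irreducible $L$-stable subvariety. The collapsing map $q\colon G\times_PX\to W$ is proper, and its image is the saturation $G\cdot X$. The parts of $G\times_PX$ over the Schubert varieties are mapped onto the varieties $\ol{BwX}$, $w\in\mc W$. An affine variety with a reductive group action is called \emph{good} if its coordinate ring has a good filtration.

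The study of how singularities pass from $X$ to $G\cdot X$ goes back to Kempf \cite{Kem}, who worked in characteristic zero. L\H{o}rincz \cite[Theorems 1.2 and 1.4]{Lor} proved the following for good $G\cdot X$. Normality holds for $\ol{BwX}$ exactly when it holds for $X$, and the same is true of rational singularities if $p=0$. If $p>0$ and $X$ is an $L$-submodule, then $G\cdot X$ is strongly $F$-regular and $\ol{BwX}$ is $F$-rational. For $P=B$ he also showed that $\ol{BwX}$ is strongly $F$-regular if and only if $X$ is \cite[Corollary 3.13]{Lor}. In this paper we ask whether the last equivalence holds for every $P$, and whether the good filtration is needed.

Passing to the universal cover of $[G,G]$ and discarding the simple factors contained in $P$ changes none of the varieties $\ol{BwX}$. It also preserves goodness and the form of (\ref{eq:setup}). We therefore assume from now on that \emph{$G$ is semisimple and simply connected, and $P$ contains no simple factor of $G$}. We write $h$ for the largest Coxeter number of a simple factor.

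For vector bundles, we strengthen the conclusion of L\H{o}rincz's theorem and prove a converse.

\begin{theorem}\label{thm:module}
Let $X\subset V$ be an $L$-submodule.
\begin{enumerate}
\item If $G\cdot X$ is good, then every $\ol{BwX}$ is strongly $F$-regular when $p>0$, and of strongly $F$-regular type when $p=0$.
\item If $p\geq 2h-2$, then $G\cdot X$ is good $\iff$ it is $F$-pure $\iff$ it is strongly $F$-regular.
\end{enumerate}
\end{theorem}

For non-linear $X$, the relevant condition is that the $L$-variety $X$ has a canonical Frobenius splitting in the sense of Mathieu (see Section \ref{sec:canon}). It holds for good modules, and for all $F$-pure $X$ when $P=B$.

\begin{theorem}\label{thm:transfer}
Let $p>0$. Assume that $G\cdot X$ is good and that $X$ is canonically split. Then $G\cdot X$ has a canonical splitting compatible with all $\ol{BwX}$, and for each $w\in\mc W$:
\begin{enumerate}
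\item $\ol{BwX}$ is strongly $F$-regular if and only if $X$ is.
\item $\ol{BwX}$ is $F$-rational if and only if $X$ is.
\end{enumerate}
\end{theorem}

Both hypotheses are forced by the $F$-purity of $G\cdot X$, under a bound on $p$ that involves neither $V$ nor $X$.

\begin{theorem}\label{thm:converse}
Let $p\geq 2h-2$. Then $G\cdot X$ is $F$-pure if and only if it is good and $X$ is canonically split. Consequently, the following are equivalent:
\begin{enumerate}
\item $G\cdot X$ is strongly $F$-regular.
\item $\ol{BwX}$ is strongly $F$-regular for all $w\in\mc W$.
\item $G\cdot X$ is good, and $X$ is strongly $F$-regular and canonically split.
\end{enumerate}
\end{theorem}

If $p$ is zero, or large with respect to $V$, no hypothesis on $X$ is needed. Let $b_V$ be the least positive integer such that $\langle\det V,\al^\vee\rangle\leq b_V$ for all simple roots $\al$.

\begin{theorem}\label{thm:large}
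Let $w\in\mc W$.
\begin{enumerate}
\item If $p\geq b_V+h-2$ and $p>\max_i\dim\Delta_G(\la_i)$, then $\ol{BwX}$ is $F$-pure (resp.\ strongly $F$-regular) if and only if $X$ is.
\item If $p=0$, then $\ol{BwX}$ is of strongly $F$-regular type if and only if $X$ is.
\end{enumerate}
\end{theorem}

One might expect a good filtration alone to give the same equivalence in positive characteristic. This is false for every prime, both for strong $F$-regularity and for $F$-rationality.

\begin{theorem}\label{thm:counter}
Let $p>0$ and $G=\SL_n$ with $n\geq3$, and let $P$ be the stabilizer of $\kk^2\subset\kk^n$. Take $W=\Delta_G(p\omega_1)^{\oplus(p+2)}$, so that $V$ is a space of $(p+1)\times(p+2)$ matrices. Let $X$ be the variety of matrices of rank at most $p$. Then $X$ is strongly $F$-regular and $G\cdot X$ is good, but:
\begin{enumerate}
\item $G\cdot X$ is not Cohen--Macaulay for $n=\frac12p(p+1)^2-p+1$.
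\item $G\cdot X$ is not $F$-pure for $n=3$ and $p\geq5$.
\end{enumerate}
\end{theorem}

Some restriction on $p$ is needed in Theorems \ref{thm:module}(2) and \ref{thm:converse}: Example \ref{ex:two} gives an $F$-pure saturation of a module that is not good, with $G=\SL_3$ and $p=2$. We do not know whether $2h-2$ is the best bound, nor whether a strongly $F$-regular saturation can fail to be good for smaller $p$.

Our proofs build on Mathieu's canonical splittings \cite{Mat}, \cite{BK} and on Hashimoto's use of Steinberg modules in invariant theory \cite{Has1}, \cite{Has2}. Deducing $F$-regularity from a compatibly split boundary is a known method; see \cite{LRT} and \cite[Theorem 3.9]{SS}. The closest precedent for Theorem \ref{thm:transfer}(1) is a criterion of He and Thomsen \cite[Proposition 4.1]{HT}, which treats canonically split fibers with a dense $B$-orbit. Theorem \ref{thm:converse} rests on a different observation: a splitting of $G\cdot X$ induces a splitting of $X$ that generates an $L$-module whose weights are bounded in terms of $p$ and $h$ alone.

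\section{Preliminaries}

Varieties are irreducible, and representations are rational.

\subsection{Reductive groups}
The roots of $B$ are the positive ones, $S$ is the set of simple roots, and $\rho$ is half the sum of the positive roots. Let $I\subset S$ be the set of simple roots of $L$. We write $\mc W_I$ for the Weyl group of $L$, $w_I$ for its longest element, and $\mc W^I$ for the set of minimal representatives of $\mc W/\mc W_I$. The variety $\ol{BwX}$ depends only on $w\mc W_I$. We denote by $U_I^-$ the unipotent radical of the parabolic subgroup opposite to $P$, and by $U(w)$ the product of the root subgroups for the roots $\beta>0$ with $w^{-1}\beta<0$.

We write $\gfd M\leq d$ if $\Ext^i(\Delta,M)=0$ for all Weyl modules $\Delta$ and all $i>d$. A module has a good filtration exactly when $\gfd M\leq 0$ \cite[II.4.16]{Jan}, and such modules are closed under tensor products \cite{Mat}.

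\subsection{Good saturations}
The projection $W\to V$ along the remaining weight spaces of each $\Delta_G(\la_i)$ is $L$-equivariant and $U_I^-$-invariant. For $w\in\mc W^I$, the dominant maps $(u,x)\mapsto uwx$ and $(u,x)\mapsto ux$ therefore give inclusions
\begin{equation}\label{eq:sandwich}
\kk[X]\subset\kk[\ol{BwX}]\subset\kk[U(w)]\oo\kk[X],\qquad
\kk[X]\subset\kk[G\cdot X]\subset\kk[U_I^-]\oo\kk[X];
\end{equation}
see \cite[Proposition 3.4]{Lor}. In particular, $\kk[X]$ is an algebra retract of $\kk[\ol{BwX}]$, and $\kk[X]=\kk[G\cdot X]^{U_I^-}$. We use the following results from \cite[Lemma 2.11, Section 3.1, Theorem 3.10]{Lor}.

\begin{theorem}[L\H{o}rincz]\label{thm:lor}\leavevmode
\begin{enumerate}
\item $G\cdot X$ is good if and only if $X$ is good and $\kk[G\cdot X]=H^0(G\times_PX,\mc O)$. In this case $\mathbf Rq_*\mc O_{\ol{BwP}\times_PX}=\mc O_{\ol{BwX}}$ for all $w\in \mc W^I$.
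\item If $W$ and $V$ are good, then so is $G\cdot V$. This applies when $p>\max_i\dim\Delta_G(\la_i)$.
\item If $G\cdot V$ is good and the ideal of $X$ in $\kk[V]$ has a good filtration, then $G\cdot X$ is good.
\item Let $M\to N$ be a map of $G$-modules that is onto on the invariants of a maximal unipotent subgroup. If $M$ has a good filtration, then so does $N$.
\end{enumerate}
\end{theorem}

\subsection{Classes of singularities}
Let $p>0$, and let $R$ be a finitely generated domain over $\kk$. An additive map $\phi\colon R\to R$ is \emph{$p^{-e}$-linear} if $\phi(a^{p^e}b)=a\phi(b)$. A \emph{splitting} is a $p^{-1}$-linear map with $\phi(1)=1$, and $R$ is \emph{$F$-pure} if it has one. A splitting is \emph{compatible} with a subvariety if it preserves its ideal. For non-affine varieties, one uses maps of the structure sheaf.

The ring $R$ is \emph{strongly $F$-regular} if each $c\neq0$ is sent to $1$ by some $p^{-e}$-linear map with $e\geq1$. This implies that $R$ is $F$-pure and $F$-rational, and $F$-rational rings are normal and Cohen--Macaulay. Strong $F$-regularity and $F$-purity pass to direct summands, while strong $F$-regularity and $F$-rationality pass to polynomial extensions \cite{HH1}, \cite{Vel}. In characteristic zero, a variety is of \emph{strongly $F$-regular type} if, for one (equivalently, any) model over a finitely generated subring of $\kk$, the closed fibers over a dense open set are strongly $F$-regular.

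By a \emph{defect} of $R$ we mean a pair $(\fP,N)$, where $\fP\neq0$ is a prime and $N\subset H^i_\fP(R_\fP)$, for some $i$, is a non-zero submodule of finite length that is stable under the Frobenius action $F$. We use Smith's characterization of $F$-rationality in the following form.

\begin{lemma}\label{lem:defect}
The ring $R$ is $F$-rational if and only if it has no defect. In this case, no $H^i_\fP(R_\fP)$ has a non-zero proper $F$-stable submodule.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.6]{Smi2}, $R_\fP$ is $F$-rational if and only if it is Cohen--Macaulay and its top local cohomology has no non-zero proper $F$-stable submodule. That module has infinite length when $\fP\neq0$, so an $F$-rational ring has no defect.

Conversely, let $\fP$ be minimal such that $R_\fP$ is not $F$-rational. If $R_\fP$ is not Cohen--Macaulay, then one of its lower local cohomology modules is non-zero, and these have finite length. Otherwise, take the tight closure of zero in the top local cohomology. It is non-zero and $F$-stable. It has finite length because its Matlis dual is the quotient of the canonical module by the parameter test module, whose formation commutes with localization \cite{Smi1}.
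\end{proof}

\subsection{Canonical splittings}\label{sec:canon}
Let $p>0$. Composition with the $p$th power identifies the $p^{-1}$-linear maps of $R$ with the space of $\kk$-linear maps
\[\mc C(R)=\Hom_{R^p}(R,R^p).\]
Group actions and gradings on $R$ induce the same structures on $\mc C(R)$. Weights and degrees of maps always refer to this space.

A splitting of a $B$-variety is \emph{canonical} if it is $T$-invariant and is killed by the divided powers $e_\al^{(j)}$ for all $\al\in S$ and $j\geq p$ \cite[Section 4.1]{BK}. For an $L$-variety, one imposes this for $\al\in I$. The two notions agree for $X\subset V$, because the other simple root subgroups act trivially.

\begin{theorem}[Mathieu]\label{thm:mathieu}
Let $Y$ be a $B$-variety with a canonical splitting $\phi$.
\begin{enumerate}
\item $G\times_BY$ has a canonical splitting that is compatible with all $\ol{BwB}\times_BY$, and with $G\times_BY'$ for every closed $B$-stable subvariety $Y'$ compatible with $\phi$.
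\item If $Y$ is a $G$-variety, then $H^0(Y,\mc O_Y)$ has a good filtration.
\end{enumerate}
\end{theorem}

For (1), see \cite[Section 4.1]{BK} or \cite[Proposition 3.1]{HT}. For (2), see \cite[Theorem 4.2.13]{BK}.

Let $\St$ be the simple $L$-module of highest weight $(p-1)\rho$. It is simple and projective over the Frobenius kernel $L_1$ \cite[II.3.18, II.10.2]{Jan}.

\begin{lemma}\label{lem:st}
Let $N\subset\mc C(\kk[X])$ be an $L$-submodule. Suppose that there is an $[L,L]$-map $\theta\colon\St^*\oo\St\to N$ with $\theta(\xi\oo v)(1)=\xi(v)$. Then $N$ contains a canonical splitting.
\end{lemma}

\begin{proof}
Take a highest weight vector $v$ and a lowest weight vector $\xi$ with $\xi(v)=1$. For $\al\in I$ and $j\geq p$ we have $e_\al^{(j)}(\xi\oo v)=e_\al^{(j)}\xi\oo v=0$. Hence the $T$-invariant component of $\theta(\xi\oo v)$ is a canonical splitting.
\end{proof}

The next statement is a reformulation of a theorem of Hashimoto.

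\begin{lemma}\label{lem:hashimoto}
If $X$ is a good $L$-module, then $X$ is canonically split.
\end{lemma}

\begin{proof}
Put $A=\kk[X]$ and $H=[L,L]$, and let $\St_e$ be the $e$th Steinberg module of $H$. By \cite[Theorem 4.4]{Has2}, for some $e\geq1$ the inclusion $\St_e\oo A^{p^e}\subset\St_e\oo A$ has an $(H,A^{p^e})$-linear retraction. Restrict it to
\[\St_e\oo A^{p^{e-1}}\cong\St_{e-1}\oo(\St\oo A)^{(e-1)}.\]
Now apply $\Hom_{H_{e-1}}(\St_{e-1},-)$, where $H_{e-1}$ is the Frobenius kernel, and remove the Frobenius twist. This yields an $(H,A^p)$-linear retraction $\Psi\colon\St\oo A\to\St\oo A^p$. Lemma \ref{lem:st} applies with $\theta(\xi\oo v)(a)=(\xi\oo1)\Psi(v\oo a)$.
\end{proof}

\section{Main results}

We assume $p>0$ in this section, except when proving the statements about characteristic zero.

\subsection{Singularities via canonical splittings}
We begin with the commutative algebra behind Theorem \ref{thm:transfer}.

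\begin{proposition}\label{prop:sandwich}
Let $A\subset R\subset R'=A[t_1,\dots,t_m]$ be finitely generated domains, where the $t_j$ are variables. Let $\phi$ be a splitting of $R'$ with $\phi(R)\subset R$, such that for every finitely generated $R$-submodule $E\subset R'$ we have
\begin{equation}\label{eq:contract}
\phi^e(E)\subset R\quad\text{for }e\gg0.
\end{equation}
Then $R$ is strongly $F$-regular (resp.\ $F$-rational) if and only if $A$ is.
\end{proposition}

\begin{proof}
If $\psi\colon R'\to R'$ is $p^{-e}$-linear, then $\psi(R)$ is a finitely generated $R$-module, since $R$ is finite over $R^{p^e}$. Hence $\phi^{e'}\psi$ preserves $R$ for $e'\gg0$.

Suppose that $A$ is strongly $F$-regular, and let $0\neq c\in R$. As $R'$ is strongly $F$-regular, we can choose $\psi$ with $\psi(c)=1$. Then $\phi^{e'}\psi(c)=1$, so $R$ is strongly $F$-regular. The converse holds because $A$ is a retract of $R$.

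We turn to $F$-rationality. For a prime $\fP$ of $R$ and $i\geq0$, consider the map
\[\iota\colon H^i_\fP(R_\fP)\longrightarrow H:=H^i_\fP(R'_\fP)=\varinjlim_EH^i_\fP(E_\fP),\]
where $E$ runs over the finitely generated $R$-modules between $R$ and $R'$. Both $F$ and $\phi$ act on the source and the target, with $\phi^eF^e=\mathrm{id}$. We need three facts.

(a) \emph{The map $\iota$ is injective on every $F$-stable submodule $N$ of finite length.} Indeed, $N'=N\cap\ker\iota$ is $F$-stable and maps to zero in some $H^i_\fP(E_\fP)$. For $e\gg0$, the map $\phi^e\colon R\to R$ factors through $E$ by (\ref{eq:contract}). So it kills $N'$, and $N'=\phi^eF^e(N')=0$.

(b) \emph{Every finitely generated $F$-stable $R_\fP$-submodule $N\subset H$ lies in the image of $\iota$.} Indeed, $N$ lies in the image of some $H^i_\fP(E_\fP)$, and $N=\phi^eF^e(N)\subset\phi^e(N)$. Now use (\ref{eq:contract}).

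(c) \emph{If $\fp$ is a prime of $A$, $\fQ=\fp R'$ and $\fP=\fQ\cap R$, then $H^i_\fp(A_\fp)\subset H\subset H^i_\fQ(R'_\fQ)$.} Indeed, $\fP R'=\fQ$, so the last two modules are localizations of $H^i_\fp(A_\fp)[t_1,\dots,t_m]$ at subsets of $R'\setminus\fQ$. This $R'$-module has no associated prime other than $\fQ$.

Suppose that $R$ is $F$-rational and that $(\fp,N)$ is a defect of $A$. Take $\fP$ as in (c). Then $R_\fP N\subset H$ is non-zero, $F$-stable and of finite length, and it lies in the image of $\iota$ by (b). Thus $\ker\iota$ is a proper $F$-stable submodule, hence zero by Lemma \ref{lem:defect}. So $\iota^{-1}(R_\fP N)$ gives a defect of $R$, a contradiction.

Suppose instead that $A$ is $F$-rational and that $(\fP,N)$ is a defect of $R$. For $c\in\fP$ and $\eta\in N$ we have $F^e(c\eta)=c^{p^e}F^e\eta=0$ for $e\gg0$. As $F$ is injective, $\fP N=0$. If $\psi\colon R\to R$ is any $p^{-e}$-linear map, then $\psi(c)\eta=\psi(cF^e\eta)=0$. Therefore
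\begin{equation}\label{eq:compatible}
\psi(\fP)\subset\fP.
\end{equation}
View $f\in\fP$ as a polynomial in the $t_j$, and let $a\in A$ be one of its coefficients. For $p^e>\deg f$, there is an $A[t_1^{p^e},\dots,t_m^{p^e}]$-linear map $\pi\colon R'\to R'$ with $\pi(f)=a$. The map $\psi=\phi^e(a^{p^e-1}\pi(-))$ is $p^{-e}$-linear and sends $f$ to $a$. For $e'\gg0$, the map $\phi^{e'}(a^{p^{e'}-1}\psi(-))$ preserves $R$ and still sends $f$ to $a$. By (\ref{eq:compatible}), $a\in\fP$.

It follows that $\fQ:=\fP R'$ equals $\fp R'$, where $\fp=\fP\cap A$. By (a), $H\neq0$. Each element of $H$ is killed by a power of $\fQ$, while $R\setminus\fP$ acts invertibly, so $\fQ\cap R=\fP$. By (a) and (c), $N$ spans a non-zero $F$-stable submodule of finite length in $H^i_\fQ(R'_\fQ)$. This is impossible, since $R'$ is $F$-rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
For $v\in\mc W$, put $Z_v=\ol{BvB}\times_BX$. By Theorem \ref{thm:mathieu}(1), $G\times_BX$ has a canonical splitting $\phi$ compatible with all $Z_v$. By Theorem \ref{thm:lor}(1), $\kk[G\cdot X]=H^0(G\times_BX,\mc O)$. So $\phi$ induces a canonical splitting of $G\cdot X$, compatible with the images $\ol{BvX}$ of the $Z_v$.

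For (1) and (2), we may take $w\in\mc W^I$. We may also assume that $X$ is normal, since by (\ref{eq:sandwich}) this follows from each of the conditions in question. Put
\[A=\kk[X],\qquad R=\kk[\ol{BwX}],\qquad R'=\kk[U(w)]\oo A.\]
Schubert varieties are normal, and $\ol{BwB}/B\to\ol{BwP}/P$ is birational. Hence $Z_w\to\ol{BwP}\times_PX$ is a proper birational map of normal varieties, and $R=H^0(Z_w,\mc O)$ by Theorem \ref{thm:lor}(1).

The ring $R'$ is a polynomial ring over $A$, and it is the coordinate ring of the open subset $U(w)\times X\subset Z_w$. Every prime divisor in the complement has the form $Z_v$, so it is compatible with $\phi$. Let $s$ be a uniformizer at the generic point of such a divisor. If $f\in R'$ has a pole of order less than $p^e$ there, then $s^{p^e}f\in(s)$. Thus $s\phi^e(f)=\phi^e(s^{p^e}f)\in(s)$, and $\phi^e(f)$ has no pole.

The pole orders in a finitely generated $R$-submodule of $R'$ are bounded. By the normality of $Z_w$, condition (\ref{eq:contract}) follows, and Proposition \ref{prop:sandwich} applies.
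\end{proof}

\subsection{Splittings with small weights}
The following criterion produces canonical splittings.

\begin{lemma}\label{lem:weights}
Let $N\subset\mc C(\kk[X])$ be an $L$-submodule that contains a splitting, and let $b\geq1$. Suppose that $p\geq b+h-2$ and that
\[\langle\mu,\al^\vee\rangle\leq(p-1)b\quad\text{for all weights $\mu$ of $N$ and all $\al\in S\setminus I$.}\]
Then $N$ contains a canonical splitting.
\end{lemma}

\begin{proof}
We may assume that $N$ is generated by a splitting. It is then finite-dimensional, and evaluation at $1$ gives an exact sequence $0\to K\to N\to\kk\to0$. By Lemma \ref{lem:st}, it suffices to lift the pairing $\St^*\oo\St\to\kk$ to $N$. The obstruction lies in $\Ext^1_L(\St,\St\oo K)$.

Write $\Hom_{L_1}(\St,\St\oo K)=E^{(1)}$ for an $L$-module $E$. As $\St$ is simple and projective over $L_1$, we have
\[\Ext^1_L(\St,\St\oo K)=H^1(L,E),\qquad\St\oo E^{(1)}\subset\St\oo K.\]
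Suppose that $H^1(L,E)\neq0$. By the linkage principle \cite[II.6.17]{Jan}, $E$ has an $L$-dominant weight $\nu\neq0$ in the dot orbit of $0$ under the affine Weyl group of $L$. The inclusion above gives a weight $\mu$ of $K$ with $\mu\geq p\nu$, for the partial order defined by $I$.

Since $P$ contains no simple factor, each component of $I$ has Coxeter number at most $h-1\leq p$. So $0$ lies in the interior of the lowest dominant alcove for $L$. Join general points of this alcove and of the alcove of $\nu$ by a segment. The segment crosses walls only upwards, so the points of the orbit of $0$ in the successive alcoves increase. The first point after $0$ is $(p-h'+1)\gamma$, where $\gamma$ is the highest short root of a component of $I$ with Coxeter number $h'$. As $p-h'+1\geq p-h+2\geq b$, we obtain $\mu\geq pb\gamma$. Hence $w_I\mu\leq-pb\gamma$.

Choose $\al\in S\setminus I$ adjacent to that component. Then $\langle\gamma,\al^\vee\rangle\leq-1$, and $\langle\beta,\al^\vee\rangle\leq0$ for all $\beta\in I$. So the weight $w_I\mu$ of $N$ satisfies $\langle w_I\mu,\al^\vee\rangle\geq pb$, a contradiction.
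\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
(1) Both properties descend from $\ol{BwX}$ to $X$ by (\ref{eq:sandwich}). For the converse, it suffices to check that an $F$-pure $X$ satisfies the hypotheses of Theorem \ref{thm:transfer}.

Since $\kk[V]$ is free over $\kk[V]^p$, a splitting of $X$ lifts to a $p^{-1}$-linear map $\psi$ of $\kk[V]$ that preserves the ideal of $X$. If $\psi_0$ is any splitting of $V$, then $\psi+(1-\psi(1))\psi_0$ is a splitting of $V$ compatible with $X$.

As $L$-modules, $\mc C(\kk[V])\cong\kk[V]\oo(\det V)^{p-1}$. For $\al\in S\setminus I$, all weights of $V$ pair non-negatively with $\al^\vee$. Thus all weights $\mu$ of $\mc C(\kk[V])$ satisfy $\langle\mu,\al^\vee\rangle\leq(p-1)b_V$. Apply Lemma \ref{lem:weights} to the submodule of maps that preserve the ideal of $X$. We get a canonical splitting of $V$ compatible with $X$, and in particular $X$ is canonically split.

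By Theorem \ref{thm:lor}(1) and (2), $\kk[G\cdot V]=H^0(G\times_BV,\mc O)$. So Theorem \ref{thm:mathieu}(1) gives a canonical splitting of $G\cdot V$ compatible with $G\cdot X$. By Theorem \ref{thm:mathieu}(2), $G\cdot X$ is good.

(2) The groups and Weyl modules are defined over $\mathbb Z$. Choose flat models of $X$ and $Y=\ol{BwX}$ over a finitely generated subring of $\kk$. After localizing this subring, every geometric fiber $X_s$ is an $L_s$-stable variety, and $Y_s=\ol{B_swX_s}$. After inverting finitely many primes, (1) applies at all closed points. Strong $F$-regularity is unchanged by passing from a finite field to its algebraic closure, so the claim follows.
\end{proof}

\subsection{$F$-pure saturations}
We first treat the case in which
\begin{equation}\label{eq:maximal}
S\setminus I\text{ contains exactly one root of each simple factor of }G.
\end{equation}
Let $\zeta=\sum_{\al\notin I}\omega_\al^\vee$ be the sum of the corresponding fundamental coweights. We say that the weight space $\Delta_G(\la)_\mu$ has \emph{level} $\langle\la-\mu,\zeta\rangle$, so that $V$ is the part of $W$ of level zero. We grade $\kk[W]$ by giving degree $d$ to the linear forms on level $d$. We grade $\kk[U_I^-]$ by giving degree $\langle\beta,\zeta\rangle\geq1$ to the coordinate of the root $-\beta$. With $\kk[X]$ in degree zero, $\kk[G\cdot X]$ is then a graded subalgebra of $\kk[U_I^-]\oo\kk[X]$, and its part of degree zero is $\kk[X]$.

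\begin{lemma}\label{lem:smooth}
Assume (\ref{eq:maximal}) and $p\geq2h-2$. For every $x\in V$, the scheme-theoretic stabilizer $\Stab(x)\subset U_I^-$ is smooth.
\end{lemma}

\begin{proof}
We claim that $\Stab(x)$ is defined by homogeneous equations of degree less than $p$.

There are level-preserving embeddings $\Delta_G(\la+\mu)\subset\Delta_G(\la)\oo\Delta_G(\mu)$, dual to the surjective multiplication of sections on $G/B$ \cite[Theorem 3.1.2]{BK}. Write a tensor of level zero as $\sum_ja_j\oo b_j$, where both families are linearly independent and of level zero. Projecting one factor to level zero shows that a point of $U_I^-$, with values in any algebra, fixes the tensor if and only if it fixes all $a_j$ and $b_j$. Hence $\Stab(x)$ is an intersection of stabilizers of vectors $y\neq 0$ of level zero in modules $\Delta_G(\omega)$, with $\omega$ fundamental.

The equations $uy=y$ are homogeneous of degree at most $\ell=\langle\omega-w_0\omega,\zeta\rangle$, where $w_0\in\mc W$ is the longest element. By (\ref{eq:maximal}), $\ell$ is the coefficient of one simple root $\al$ in $\omega-w_0\omega$. The tables in \cite{Bou} give the following bounds:
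\[
\begin{array}{c|ccccc}
\text{type}&A&B,C,D,E_6,G_2&F_4&E_7&E_8\\\hline
\ell\leq&h/2&h&16&24&48
\end{array}
\]
All of them are less than $2h-2$. There is one exception to the table, namely type $E_8$ with $\al$ the branch node and $\omega=\omega_\al$. In that case $y$ is a highest weight vector. The corresponding flag variety embeds in $\mathbb P(\Delta_G(\omega))$ \cite[II.8.5]{Jan}, so $\Stab(y)$ is defined by the root coordinates of that simple factor. These have degree at most $6$, and the claim follows.

By eliminating variables, we can write $\kk[\Stab(x)]=\kk[s_1,\dots,s_d]/J$, where the $s_j$ have positive degrees, $J\subset(s_1,\dots,s_d)^2$, and $J$ is generated in degrees less than $p$. The Lie algebra of $\Stab(x)$ has dimension $d$, so its first Frobenius kernel has order $p^d$ \cite[I.9.6]{Jan}. Therefore $J\subset(s_1^p,\dots,s_d^p)$, which forces $J=0$.
\end{proof}

\begin{proposition}\label{prop:bound}
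Assume (\ref{eq:maximal}) and $p\geq2h-2$. If $G\cdot X$ is $F$-pure, then $X$ is canonically split.
\end{proposition}

\begin{proof}
Put $A=\kk[X]$ and $R=\kk[G\cdot X]$. To a homogeneous element of degree $d$ and weight $\mu$, assign the number $d-\langle\mu,\zeta\rangle$. This number is constant on each $\Delta_G(\la_i)^*$, so it defines a $G$-stable $\mathbb Q$-grading on $R$ and on $\mc C(R)$. Let $M\subset\mc C(R)$ be the $G$-submodule on which it is zero. Thus an element of $M$ of weight $\mu$ has degree $\langle\mu,\zeta\rangle$.

Let $M_0\subset M$ be the part of degree zero. It is an $L$-module, and it contains a splitting, obtained by taking a homogeneous component of any splitting of $R$. Since $R_0=A$, restriction defines an $L$-map $M_0\to\mc C(A)$. We show that its image $N$ satisfies the hypothesis of Lemma \ref{lem:weights} with $b=h$.

\emph{Step 1: coordinates on the generic orbit.}
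Let $K$ be the fraction field of $A$, let $x\in X(K)$ be the generic point, and put $R_K=K\oo_AR\subset K[U_I^-]$. After extending scalars to $\ol K$, this is the coordinate ring of the closure of the orbit $U_I^-x$. Orbits of unipotent groups in affine varieties are closed, so $R_K$ is smooth over $K$. Being positively graded, it is a polynomial ring.

Let $f_\beta\in\operatorname{Lie}U_I^-$ be a root vector of weight $-\beta$. It acts on $R_K$ as a $K$-linear derivation of degree $-\langle\beta,\zeta\rangle$. By Lemma \ref{lem:smooth} over $\ol K$, the vectors $f_\beta x$ span the tangent space of the orbit at $x$. Choose roots $\beta_1,\dots,\beta_m$ such that
\begin{equation}\label{eq:basis}
f_{\beta_1}x,\dots,f_{\beta_m}x\ \text{ is a basis of }\ (\operatorname{Lie}U_I^-)\,x.
\end{equation}
Then $R_K=K[t_1,\dots,t_m]$, where $t_j$ is homogeneous of degree $\langle\beta_j,\zeta\rangle$ and $f_{\beta_i}t_j\equiv\delta_{ij}$ modulo $(t_1,\dots,t_m)$. Put $\kappa=\beta_1+\dots+\beta_m$.

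\emph{Step 2: the lowest degree of $M$.}
Every element of $\mc C(R)$ extends to a map $R_K\to R_K^p$. As a module over $R_K^p$, the ring $R_K$ is generated in degrees at most $(p-1)\langle\kappa,\zeta\rangle$. Hence every weight $\nu$ of $M$ satisfies
\begin{equation}\label{eq:lowest}
\langle\nu,\zeta\rangle\geq-(p-1)\langle\kappa,\zeta\rangle.
\end{equation}
For $\al\notin I$, the reflection $s_\al\nu$ is also a weight of $M$, and $\langle s_\al\nu,\zeta\rangle=\langle\nu,\zeta\rangle-\langle\nu,\al^\vee\rangle$. So equality in (\ref{eq:lowest}) implies $\langle\nu,\al^\vee\rangle\leq0$.

\emph{Step 3: moving to the lowest degree.}
Let $\mu$ be a weight of $N$. Choose $\psi\in M_0$ of weight $\mu$ and $c\in A$ with $\psi(c)\neq0$. Derivations kill $R^p$, so $f_\beta$ acts on $\mc C(R)$ by $\psi\mapsto-\psi\circ f_\beta$. Put $D=f_{\beta_1}^{p-1}\cdots f_{\beta_m}^{p-1}$. Then $\psi\circ D$ lies in $M$ and has weight $\mu-(p-1)\kappa$.

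The element $D((t_1\cdots t_m)^{p-1})$ has degree zero and is congruent to $((p-1)!)^m$ modulo $(t_1,\dots,t_m)$. It therefore equals $\pm1$. So $\psi\circ D$ sends $c(t_1\cdots t_m)^{p-1}$ to $\pm\psi(c)\neq0$. Since $\langle\mu,\zeta\rangle=0$, the weight $\mu-(p-1)\kappa$ of $M$ gives equality in (\ref{eq:lowest}). By Step 2,
\begin{equation}\label{eq:kappa}
\langle\mu,\al^\vee\rangle\leq(p-1)\langle\kappa,\al^\vee\rangle\quad\text{for }\al\notin I.
\end{equation}

\emph{Step 4: averaging.}
The group $L$ preserves $X$ and normalizes $U_I^-$. So for $v\in\mc W_I$, the roots $v\beta_1,\dots,v\beta_m$ also satisfy (\ref{eq:basis}), and (\ref{eq:kappa}) holds with $v\kappa$ in place of $\kappa$. Averaging over $v$, we get
\[\langle\mu,\al^\vee\rangle\leq(p-1)\langle\kappa,\tau\rangle,\qquad\text{where }\ \tau=\frac1{|\mc W_I|}\sum_{v\in\mc W_I}v\al^\vee.\]
The vector $\tau$ is $\mc W_I$-invariant and belongs to the simple factor containing $\al$. By (\ref{eq:maximal}) it is a multiple of $\omega_\al^\vee$, and the multiple is positive because $\langle\omega_\al,\tau\rangle=1$. Hence all positive roots pair non-negatively with $\tau$. The sum of the positive roots outside $L$ is the $\mc W_I$-invariant weight $\rho+w_I\rho$. Therefore
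\[\langle\kappa,\tau\rangle\leq\langle\rho+w_I\rho,\tau\rangle=\langle\rho+w_I\rho,\al^\vee\rangle=1+\langle\rho,w_I\al^\vee\rangle\leq h.\]
Lemma \ref{lem:weights} now applies with $b=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Assume that $G\cdot X$ is $F$-pure. We show that it is canonically split. Then it is good by Theorem \ref{thm:mathieu}(2), and the $L$-equivariant maps $\kk[X]\to\kk[G\cdot X]\to\kk[X]$ induce a canonical splitting of $X$. All remaining assertions follow from Theorem \ref{thm:transfer}.

Choose $P'\supset P$ satisfying (\ref{eq:maximal}), with Levi factor $L'$. Then $X'=L'\cdot X$ is a closed subvariety of $\bigoplus_i\Delta_{L'}(\la_i)$, and $G\cdot X'=G\cdot X$. We may therefore assume (\ref{eq:maximal}).

By Proposition \ref{prop:bound} and Theorem \ref{thm:mathieu}(1), the ring $\widetilde R=H^0(G\times_PX,\mc O)$ has a canonical splitting. It remains to show that the finite map
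\[\nu\colon\Spec\widetilde R\to G\cdot X\]
is an isomorphism. Split varieties are weakly normal \cite[Proposition 1.2.5]{BK}, so it suffices to show that $\nu$ is bijective and birational.

The center of $L$ acts on $G\times_PX$ by $z\cdot[g,x]=[z^{-1}g,zx]$. On the open set $U_I^-\times X$, this is conjugation on the first factor. Hence $\widetilde R$ is a graded subalgebra of $\kk[U_I^-]\oo\kk[X]$, with $\widetilde R_0=\kk[X]$. For $x\in X$, the finite set $\nu^{-1}(x)$ is stable under the corresponding action of $\mathbb G_m$. It therefore lies in the fixed locus $\Spec\widetilde R_0=X$, and it is a single point. By $G$-equivariance, $\nu$ is bijective. In particular, the fibers of $q$ are connected.

The scheme $q^{-1}(x)$ meets $U_I^-\times X$ in $\Stab(x)\times\{x\}$, which is smooth by Lemma \ref{lem:smooth}. Every point of $G\times_PX$ is a translate of some $[1,x]$, so all fibers of $q$ are smooth. Over a dense open subset of $G\cdot X$, the map $q$ is thus flat and proper with smooth connected fibers. There $q_*\mc O=\mc O$, so $\nu$ is birational.
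\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
Let $p>0$. If $G\cdot X$ is good, then $X$ is good by Theorem \ref{thm:lor}(1), and canonically split by Lemma \ref{lem:hashimoto}. So (1) follows from Theorem \ref{thm:transfer}. For $p=0$, use Theorem \ref{thm:large}(2). Part (2) follows from (1) and Theorem \ref{thm:converse}.
\end{proof}

\section{Special cases and applications}

\subsection{Matrix Schubert varieties and varieties of complexes}
In \cite[Sections 4.1 and 4.2]{Lor}, the following varieties are realized as good saturations $G\cdot V$ in every characteristic: the rank loci of symmetric and skew-symmetric matrices, and the rank varieties of radical square zero algebras, which include the varieties of complexes. Their subvarieties $\ol{BwV}$ are shown there to be $F$-rational. Theorems \ref{thm:module} and \ref{thm:transfer} give more.

\begin{corollary}
In each of these cases, the varieties $\ol{BwV}$ are strongly $F$-regular and simultaneously compatibly split in $G\cdot V$ when $p>0$. They are of strongly $F$-regular type when $p=0$.
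\end{corollary}

\subsection{Saturations of determinantal varieties}
Let $G=\SL_n$, and let $G/P$ be the Grassmannian of planes. We regard $\GL_2$-modules as $L$-modules through the surjection $L\to\GL_2$, and we write $\mc V(M)$ for the homogeneous bundle with fiber $M$. Put $Q=(\kk^2)^*$, $\delta=\det Q$ and $\mc Q=\mc V(Q)$. Then $\mc V(\delta)=\mc O(1)$ and $\omega_{G/P}=\mc O(-n)$. Writing $D^p$ for the divided power, we have $\Delta_G(p\omega_1)=D^p\kk^n$, and there are exact sequences
\begin{equation}\label{eq:two}
\begin{gathered}
0\to Q^{(1)}\to\Sym^pQ\to\Sym^{p-2}Q\oo\delta\to0,\\
0\to\Sym^{p-2}Q\oo\delta\to D^pQ\to Q^{(1)}\to0.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Generic determinantal varieties are strongly $F$-regular \cite{HH2}. Put $E=\Sym^pQ$ and $m=p(p+1)/2$, so that $V^*=E^{\oplus(p+2)}$ and $\det E=\delta^m$.

\emph{Step 1: $G\cdot V$ is good.}
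For $p=2$, the modules $W$ and $V$ are sums of spaces of symmetric matrices. They are good (see \cite[Section 4.1]{Lor}), so Theorem \ref{thm:lor}(2) applies.

Let $p\geq3$. For $i<p$, the module $\bigwedge^iE$ is a summand of $E^{\oo i}$, so it has a good filtration. So does the character $\bigwedge^{p+1}E$. The remaining exterior power $\bigwedge^pE$ is a twist of $D^pQ$ by a character. By (\ref{eq:two}), $\gfd(\bigwedge^pE\oo M)\leq1$ whenever $M$ has a good filtration.

We show by induction on $d\geq1$ that $\Sym^dE$ and the kernel of $E\oo\Sym^{d-1}E\to\Sym^dE$ have good filtrations. The Koszul complex breaks into exact sequences
\[0\to K_{i+1}\to{\textstyle\bigwedge^i}E\oo\Sym^{d-i}E\to K_i\to0\qquad(1\leq i\leq p+1),\]
with $K_1=\Sym^dE$ and $K_{p+2}=0$. They give successively $\gfd K_{p+1}\leq0$, $\gfd K_p\leq1$, and $\gfd K_i\leq0$ for $i<p$. Since $p\geq3$, this covers $K_1$ and $K_2$.

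It follows that the kernel of $E^{\oo d}\to\bigotimes_j\Sym^{d_j}E$ has a good filtration whenever $\sum_jd_j=d$. Let $U^-$ be the maximal unipotent subgroup opposite to $B$. Then $(V^*)^{\oo d}\to\Sym^dV^*$ is onto on the invariants of $U^-\cap L$. We have $V^*\subset(W^*)^{U_I^-}$ and $\kk[G\cdot V]^{U_I^-}=\kk[V]$. Hence $\bigoplus_d(W^*)^{\oo d}\to\kk[G\cdot V]$ is onto on $U^-$-invariants, and Theorem \ref{thm:lor}(4) applies.

\emph{Step 2: $G\cdot X$ is good.}
The ideal $I_X$ has the equivariant Hilbert--Burch resolution
\begin{equation}\label{eq:hb}
0\to\kk[V]\oo E\oo\delta^m\to(\kk[V]\oo\delta^m)^{\oplus(p+2)}\to I_X\to0.
\end{equation}
The first two terms have good filtrations, hence so does $I_X$. Now use Theorem \ref{thm:lor}(3).

\emph{Step 3: the dualizing complex.}
Put $Z=G\times_PX$, which is Cohen--Macaulay. For the standard basis $e_1,e_2$ of $\kk^2$, the fiber of $q$ over $(e_1^{\oo p},e_2^{\oo p},0,\dots,0)\in X$ is a single point. Hence $\dim Z=\dim G\cdot X$. Since $\mathbf Rq_*\mc O_Z=\mc O_{G\cdot X}$, Grothendieck duality identifies the dualizing complex of $G\cdot X$ with $\mathbf Rq_*\omega_Z[\dim Z]$. To prove (1), it is therefore enough to show that $H^1(Z,\omega_Z)\neq0$.

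The canonical module of $X$ is $\omega_X=\Ext^2_{\kk[V]}(\kk[X],\kk[V]\oo\delta^{m(p+2)})$. By (\ref{eq:hb}), its graded piece of lowest degree is
\[E^*\oo\delta^{m(p+1)}=D^pQ\oo\delta^{m(p+1)-p}.\]
The direct image of $\omega_Z$ on $G/P$ is $\mc V(\omega_X)(-n)$. For $n=m(p+1)-p+1$, it has $(D^p\mc Q)(-1)$ as a direct summand.

The bundle $(\Sym^p\mc Q)(-1)$ has no cohomology. Indeed, its cohomology is that of the line bundle on $G/B$ of weight $(p-1,-1,0,\dots,0)$, and this weight pairs to $-1$ with the second simple coroot. By Kempf vanishing, $\Sym^{p-2}\mc Q$ has no higher cohomology. Twisting (\ref{eq:two}) by $\delta^{-1}$, we obtain
\[H^1\big(G/P,(D^p\mc Q)(-1)\big)\cong H^1\big(G/P,\mc V(Q^{(1)})(-1)\big)\cong H^0(G/P,\Sym^{p-2}\mc Q)\neq0.\]
This proves (1).

By (1) and Theorem \ref{thm:transfer}, $X$ is not canonically split. This property depends only on the action of $\GL_2$, and not on $n$. For $n=3$ we have $h=3$, so (2) follows from Theorem \ref{thm:converse}.
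\end{proof}

\subsection{Small characteristic}
We end by showing that $F$-purity need not imply goodness when $p<2h-2$. The example uses a splitting of a Hilbert scheme, in the spirit of \cite{KT}; in characteristic two we construct it directly.

\begin{example}\label{ex:two}
Keep the notation of the previous subsection, with $n=3$ and $p=2$. For $a\gg0$, take $W=\Delta_G(4\omega_1+a\omega_2)$, so that $V^*=\Sym^4Q\oo\delta^a$. Let $X\subset V$ be the submodule with
\[X^*=(\Sym^4Q/Q^{(2)})\oo\delta^a\cong(\Sym^2Q)^*\oo\delta^{a+3}.\]
The isomorphism comes from the socle pairing of $\kk[x,y]/(x^4,y^4)$. Thus $X^*$ is a non-simple Weyl module, and it has no good filtration. By Theorem \ref{thm:lor}(1), $G\cdot X$ is not good. We show that it is $F$-pure.

Put $\mc E=\mc V(X^*)$, a bundle of rank three on $G/P\cong\mathbb P^2$. For $a\gg0$, the map $W^*\to H^0(\mc E)$ is onto, and all $\bigwedge^i\mc E$ are $0$-regular. A tensor product of $0$-regular bundles on $\mathbb P^2$ is $0$-regular, and its sections are spanned by products of sections. The Koszul complex then shows by induction that $\Sym^d\mc E$ is $0$-regular and that $H^0(\mc E)\oo H^0(\Sym^{d-1}\mc E)\to H^0(\Sym^d\mc E)$ is onto. Hence
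\[\kk[G\cdot X]=\bigoplus_{d\geq0}H^0(\Sym^d\mc E)=\bigoplus_{d\geq0}H^0(\mathbb P(\mc E),\mc O(d)),\]
and it suffices to split $\mathbb P(\mc E)$.

The variety $\mathbb P(\mc E)$ parametrizes a line in the plane together with an effective divisor of degree two on it, so it is $\operatorname{Hilb}^2(\mathbb P^2)$. On $\mathbb P^2\times\mathbb P^2$, consider the symmetric rational form
\[\sigma=\frac{dx_1\wedge dy_1\wedge dx_2\wedge dy_2}{x_1y_1x_2y_2}.\]
It has no zeros, and the anticanonical section $\sigma^{-1}$ defines the toric splitting. Off the diagonal, the map to $\operatorname{Hilb}^2(\mathbb P^2)$ is an \'etale double cover of the locus of reduced subschemes, and $\sigma$ descends. Near a general non-reduced subscheme, write the line as $y=ux+v$. Then $x_1+x_2$, $x_1x_2$, $u$, $v$ are local coordinates, and
\[dx_1\wedge dy_1\wedge dx_2\wedge dy_2=d(x_1+x_2)\wedge d(x_1x_2)\wedge du\wedge dv.\]
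So $\sigma^{-1}$ is a regular anticanonical section on $\operatorname{Hilb}^2(\mathbb P^2)$. It defines a splitting, since it does so on a dense open set.
\end{example}

\end{document}
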